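# The complete leading-order chiral-odd twist-3 term of the unpolarized proton in single-spin asymmetries for photons, dileptons, jets and hadrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transverse single-spin asymmetry generated by quark transversity together with the quark-gluon-quark correlator $E_F$ of the unpolarized proton. We derive its leading-order cross section for a photon of arbitrary virtuality and transverse momentum, with the full lepton angular distribution and all soft-gluon, soft-fermion and hard poles. For real photons only the derivative of $E_F(x,x)$ survives. This corrects the published direct-photon formula, and a second, covariant calculation locates the term missing there. We show that the pure-derivative form also holds in every partonic channel for jets, hadrons and fragmentation photons, and we give all hard factors. Soft-fermion poles drop out of these rates because of a helicity selection rule, but they survive in the linear polarization of the photon. Three of the six single-spin structure functions of the Drell-Yan process receive no chiral-odd contribution at this order.

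## 1 Introduction

Large transverse single-spin asymmetries (TSSAs) have been known for fifty years [1], and the parton model does not explain them [2]. In collinear factorization they are twist-3 effects, with the required phase supplied by a propagator pole [3,4]. The leading-order (LO) formalism is well established [5,6]. Next-to-leading-order results now exist for single-inclusive lepton-nucleon scattering [7], and twist-3 distributions are being fitted globally [8]. The direct-photon asymmetry $A_N^\gamma$ has been measured at midrapidity [9].

For $p^\uparrow p\to CX$ the twist-3 function may belong to the polarized proton, to the unpolarized proton, or to the fragmentation process. This paper concerns the second case,

$$
d\Delta\sigma^{\chi\text{-}o}=h\otimes E_F\otimes\hat\sigma\otimes D . \tag{1}
$$

Here $h$ is the transversity distribution, $E_F(x_1,x_2)$ is a chiral-odd quark-gluon-quark correlator, and $D$ is a fragmentation function if one is needed. The poles are classified as soft-gluon poles (SGPs, $x_1=x_2$), soft-fermion poles (SFPs, $x_1=0$ or $x_2=0$) and hard poles (HPs). The term (1) is a background to any extraction of the Qiu-Sterman function from hadronic collisions. It also gives access to $h$ and $E_F$.

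For direct photons it was computed by Kanazawa, Koike, Metz and Pitonyak [10]. They obtained a derivative and a non-derivative SGP term, and found that the SFP graphs add up to zero. For pions, Y. Kanazawa and Koike [11] kept only the derivative term, as a large-$x$ approximation. For the related problem of hyperon polarization, explicit calculation gave a pure derivative term and no SFP [12].

For dileptons of large transverse momentum $q_T$ and mass $Q$, the chiral-even cross section is given in [13]. The chiral-odd term has been studied for $q_T\ll Q$ [14], and at one loop for two weighted cross sections integrated over $q_T$ [15]. The closest unintegrated calculation is that of the crossed reaction $ep\to e\Lambda^\uparrow X$ [16], which gives the SGP and two HPs and leaves out the SFP. Our three angular harmonics are the crossed versions of those found there. We do not use the coefficients of [16] and do not claim term-by-term agreement with them.

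In this paper we complete the LO calculation of (1) for dileptons, photons, jets and hadrons. To our knowledge the dilepton cross section, Eqs. (22) and (23), has not been given before. Its real-photon limit, Eq. (24), corrects the main analytical result of [10]. For hadrons we show that the approximation of [11] is exact, and we supply the channels not listed there.

Our method combines the master-formula idea of Koike and Tanaka [6] with light-front helicity amplitudes [17]. A helicity basis was applied earlier to twist-3 pole amplitudes by Ratcliffe [18]. As in the works above, twist-3 factorization is assumed.

Section 2 treats a photon of any virtuality. Section 3 covers real photons, jets and hadrons. Section 4 contains a check at small $q_T$ and consequences for dilepton measurements, and Sec. 5 concludes. The technical steps are in Appendices A–D.

## 2 Calculation of the chiral-odd term for a photon of any virtuality

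### 2.1 Definitions

We use the functions of [10]. The unpolarized proton has momentum $p$ along $+z$. The polarized one has momentum $p'$ and spin $S_\perp$, and $n\propto p'$ satisfies $p\cdot n=1$. The transversity correlator is $\frac12\gamma_5\slashed S_\perp\slashed p'\,h(x')$. With gauge links suppressed,

$$
\int\!\frac{d\lambda}{2\pi}\frac{d\mu}{2\pi}\,e^{i\lambda x_1+i\mu(x_2-x_1)}
\langle p|\bar\psi^a_j(0)\,gF^{\alpha n}(\mu n)\,\psi^a_i(\lambda n)|p\rangle
=\frac{M_N}{4}(\sigma^{\alpha p})_{ij}E_F^a(x_1,x_2)+\cdots . \tag{2}
$$

The function $E_F$ is real and symmetric. Its antiquark counterpart, and its relation to the Boer-Mulders function of the Drell-Yan process [19], are

$$
E_F^{\bar a}(x_1,x_2)=E_F^a(-x_2,-x_1),\qquad
E_F^a(x,x)=-\frac{1}{\pi M_N^2}\int d^2k_T\,k_T^2\,h_1^{\perp a\,(-)} . \tag{3}
$$

We abbreviate $E=E_F^a(x,x)$ and $E'=dE_F^a(x,x)/dx$.

We take $D_\mu=\partial_\mu-igA_\mu$ and set $\mathcal A=-gA$. A fermion line is then a product of vertices $\slashed{\mathcal A}$ and propagators $\slashed k/(k^2+i\epsilon)$. For a gluon of momentum $\ell$, with $x_g=\ell\cdot n=x_2-x_1$, Eq. (2) becomes

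$$
\mathcal F^j\equiv \ell^j\,n\!\cdot\!\mathcal A-x_g\mathcal A^j,\qquad
\langle\mathcal F^j\rangle=\frac{M_N}{4}\,\gamma^j\slashed p\,E_F(x_1,x_2),\qquad j=1,2 . \tag{4}
$$

The color projector is $T^A/(NC_F)$, where $N$ is the number of colors.

We use the following result of [5], which is also the starting point of [10]. The LO single-spin cross section is the sum of the $\delta$-function parts of the propagator poles in the interference between two-parton and one-parton amplitudes. It depends on the gluon field only through $\mathcal F^j$. For $x_g\ne0$ it is computed with collinear momenta and $\mathcal A^j=-\mathcal F^j/x_g$. For $x_g=0$ it is the term linear in $\ell_T$ for a gluon polarized along $p$, with $\ell^j\,n\cdot\mathcal A\to\mathcal F^j$.

### 2.2 Kinematics and helicity amplitudes

Consider $p^\uparrow p\to\gamma^*(q)X$ with $q^2=Q^2$ and $S=2p\cdot p'$. Let $k=xp$ and $k'=x'p'$, and let $r=k+k'-q$ be the momentum of the unobserved parton. Define $\hat s=(k+k')^2$, $\hat t=(k'-q)^2$ and $\hat u=(k-q)^2$. Writing $v^+=v\cdot n$ and $v^-=2v\cdot p$ for any vector, we introduce

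$$
\omega=k'^-,\quad w=\frac{q^-}{\omega},\quad x_B=\frac{Q^2}{q^-},\quad \xi=\frac{x_B}{x},\quad
\kappa=q^1+iq^2=q_Te^{i\phi_q}. \tag{5}
$$

We also write $\bar w=1-w$, $\bar\xi=1-\xi$ and $\bar\kappa=\kappa^*$. Then $r^2=\bar w\hat s-(q_T^2+\bar wQ^2)/w$, and on $r^2=0$

$$
Q^2=w\xi\hat s,\qquad \hat t=-\bar w\hat s,\qquad \hat u=-w\bar\xi\hat s,\qquad q_T^2=w\bar w\bar\xi\hat s . \tag{6}
$$

The angles of the lepton momentum $l$ are defined by

$$
\cos\theta=1-\frac{2l^-}{q^-},\qquad
\frac Q2\sin\theta\,(\cos\phi,\sin\phi)=\vec l_T-\frac{l^-}{q^-}\,\vec q_T . \tag{7}
$$

These are rest-frame angles with the polar axis along $p$ (the Gottfried-Jackson axis). The azimuths $\phi$, $\phi_q$ and $\phi_S$ are measured from one fixed transverse direction.

We take the parton from the polarized proton to be an antiquark $\bar a$. The quark case follows by charge conjugation, and is included by letting $a$ run over quarks and antiquarks. With the spinors of Appendix A and $e_\pm=(1,\mp i)/\sqrt2$,

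$$
\gamma^j\slashed p=-\sqrt2\,e_+^j\,u_R\bar u_L+\sqrt2\,e_-^j\,u_L\bar u_R,\qquad
\gamma_5\slashed S_\perp\slashed k'=-\omega\left(e^{-i\phi_S}v_L\bar v_R+e^{i\phi_S}v_R\bar v_L\right). \tag{8}
$$

A right-handed amplitude therefore multiplies the conjugate of a left-handed one. By reflection, the latter factor equals a right-handed amplitude with all polarizations reversed.

We collect the amplitudes for the three photon polarizations in a triple $X=(X_+,X_0,X_-)$. Contraction with the lepton tensor, which is $\delta^{ij}-\hat l^i\hat l^j$ in the rest frame, gives the symmetric form

$$
\begin{aligned}
\langle X,X'\rangle&=X_+X'_-+X_-X'_++X_0X'_0-\nu(X)\nu(X'),\\
\nu(X)&=\frac{\sin\theta}{\sqrt2}\left(e^{i\phi}X_++e^{-i\phi}X_-\right)+\cos\theta\,X_0 .
\end{aligned} \tag{9}
$$

We need only the case in which one argument is $U=(1,0,0)$:

$$
\begin{gathered}
\langle U,X\rangle=\tfrac12\left(Y_0X_--\tfrac{1}{\sqrt2}Y_1X_0-Y_2X_+\right),\\
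Y_0=1+\cos^2\theta,\qquad Y_1=\sin2\theta\,e^{i\phi},\qquad Y_2=\sin^2\theta\,e^{2i\phi}.
\end{gathered} \tag{10}
$$

Let $A_\sigma$ be the amplitude for $q\bar q\to\gamma^*g$ with final gluon vector $e_\sigma$. Let $B$ be the amplitude for $g\bar q\to\gamma^*\bar q$ with initial gluon vector $e_+$. Appendix A gives

$$
A_-=\frac{2w}{\bar\kappa}\,U,\qquad
A_+=\frac{2\xi}{\kappa}\left(1,-\frac{\sqrt2\kappa}{Q},-\frac{\kappa^2}{Q^2}\right),\qquad
B=\frac{2\xi}{\omega}\left(\frac{\bar\kappa^2}{\bar w^2Q^2},\frac{\sqrt2\bar\kappa}{\bar wQ},-1\right). \tag{11}
$$

With (6) and (10) it follows that

$$
\begin{aligned}
\sum_\sigma\langle A_\sigma,A_{-\sigma}\rangle&=-\frac{4K}{\hat s},&
K&=\frac{\kappa^2Y_0-Q\kappa Y_1+Q^2Y_2}{\kappa\bar\kappa},\\
\langle A_-,B\rangle&=\frac{2V}{\omega\hat t},&
V&=\frac{\xi}{\bar\xi}\,\kappa Y_0+QY_1+\frac{\bar\xi}{\xi}\,\frac{Q^2}{\kappa}Y_2 .
\end{aligned} \tag{12}
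$$

The decay of the photon supplies a factor $(\alpha_{em}/3\pi Q^2)(3/8\pi)$, so

$$
\frac{d\Delta\sigma}{dQ^2\,dy\,d^2q_T\,d\Omega}
=\frac{\alpha_{em}^2\alpha_s}{8\pi^2Q^2S}\sum_ae_a^2\int\frac{dx'}{x'}\,h^{\bar a}(x')\,W . \tag{13}
$$

Here $W$ is the trace of the cut diagram with couplings removed, integrated over $x$. By (8), a term $f\,u_R\bar u_L$ in the correlator contributes

$$
-\frac{\omega}{2N}\,e^{-i\phi_S}f\,\langle X,X'\rangle\,\delta(r^2)
$$

to the integrand, times a color factor.

As a reference, suppose the proton $p$ were also transversely polarized, at azimuth $\phi_s$. Then $f=\frac12h^ae^{-i\phi_s}$, the color factor is $C_F$, and

$$
W_{TT}=\frac{2C_F}{N}\,{\rm Re}\left[e^{-i\phi_S}e^{-i\phi_s}\int\frac{dx}{x}\,h^a(x)\,K\,\delta(r^2)\right]. \tag{14}
$$

For the single-spin term we define $Z$ by

$$
W=\frac2N\,{\rm Re}\left[i\pi M_N\,e^{-i\phi_S}\int\frac{dx}{x}\,Z\right]. \tag{15}
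$$

### 2.3 Soft-gluon pole

Label the partonic process $ab\to cd$, where $a$ comes from the unpolarized proton and $c$ is observed. Let $\tau_j=\mathbf T_a\cdot\mathbf T_j$ be products of color charges, with $\mathbf T_a+\mathbf T_b=\mathbf T_c+\mathbf T_d$. Appendix B shows that the SGP term follows from the double-spin cross section by the replacement

$$
h^a(x)\,e^{-i\phi_s}\;\longrightarrow\;-i\pi M_N\,E_F^a(x,x)\,\frac{w\,\tau_b+\tau_c}{C_F}\,\frac{\partial}{\partial\kappa}. \tag{16}
$$

The derivative acts on the hard factor and on $\delta(r^2)$, at fixed $\bar\kappa$, $w$, $\hat s$, $Q$, $\theta$ and $\phi$.

For photon production $\tau_c=0$ and $-\tau_b=c_0\equiv-1/(2N)$. Hence $Z_{\rm SGP}=c_0E\,w\,\partial_\kappa[K\delta(r^2)]$. The factor $K$ is independent of $x$, while $w\,\partial_\kappa r^2=-\bar\kappa$ and $\partial_xr^2=\bar w\omega$. Integration by parts and direct differentiation give, respectively,

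$$
\int\frac{dx}{x}\,E\,\delta'(r^2)=\int\frac{dx}{x}\,\frac{xE'-E}{\hat t}\,\delta(r^2),\qquad
w\,\partial_\kappa K=\frac{\kappa Y_0-Q^2Y_2/\kappa}{-\hat t\,\bar\xi}. \tag{17}
$$

Therefore

$$
Z_{\rm SGP}=\frac{c_0\,\delta(r^2)}{-\hat t}\left[(xE'-E)\left(\kappa Y_0-QY_1+\frac{Q^2}{\kappa}Y_2\right)
+\frac{E}{\bar\xi}\left(\kappa Y_0-\frac{Q^2}{\kappa}Y_2\right)\right]. \tag{18}
$$

### 2.4 Hard poles and soft-fermion poles

The two chiral-odd projectors must lie in the same Dirac trace. This leaves two configurations.

* In the $qg$ configuration a quark and a gluon enter the amplitude, and a quark enters its conjugate. Here $x_2=x$.
* In the $q\bar q$ configuration a quark-antiquark pair enters the amplitude, and a gluon enters its conjugate. Here $x_g=-x$. The quark line ends on $k'$ and the antiquark line ends on $r$.

In either case the amplitude has five legs, so each propagator carries the sum of two external momenta. A pole in $x_1$ arises when one of the two collinear partons is combined with $k'$, $q$ or $r$. There are six such pairs in each configuration.

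In the $qg$ configuration, the pairs (gluon, $k'$) and (gluon, $r$) are the SGPs of Appendix B. The pair (gluon, $q$) has no vertex. The pair (quark, $k'$) has as its residue the amplitude for $gg\to\gamma^*g$, which vanishes at tree level. In the $q\bar q$ configuration the routing of the fermion lines excludes (quark, $r$) and (antiquark, $k'$). Six poles remain in total.

Write the pole part of the amplitude as $-i\pi\sqrt2\,\delta(x_1-x_*)\,\beta$, with the color factor included in $\beta$. By (4) and (8), the gluon enters with vector $e_+$ and weight $f=\sqrt2M_NE_F/(4x_g)$. The $u_L\bar u_R$ term gives the complex conjugate of this contribution, because its opposite sign in (8) supplies the conjugation of $-i\pi$. The mirror diagrams double the sum. Thus

$$
Z=\frac{\hat s}{2x_g}\,E_F^a(x_1,x_2)\,\langle\beta,X'\rangle\,\delta(r^2), \tag{19}
$$

where $X'$ is the amplitude on the other side of the cut. The residues are computed in Appendix A:

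| | configuration | vanishing denominator | $(x_1,x_2)$ | $\beta$ | $X'$ |
|---|---|---|---|---|---|
| 1 | $qg$ | $(x_1p-q)^2$ | $(x_B,\,x)$ | $\dfrac{N^2-\bar w}{2N\bar w}\,\dfrac{2\bar\kappa}{w\omega\kappa}\,U$ | $A_-$ |
| 2 | $qg$ | $(x_1p-r)^2$ | $(0,\,x)$ | $c_0B$ | $A_-$ |
| 3 | $q\bar q$ | $(x_2p+r)^2$ | $(x,\,0)$ | $c_0A_-$ | $B$ |
| 4 | $q\bar q$ | $(x_1p-q)^2$ | $(x_B,\,x_B-x)$ | $c_0A_-$ | $B$ |
| 5 | $q\bar q$ | $(x_2p+q)^2$ | $(x-x_B,\,-x_B)$ | $-\bar w\,c_0A_-$ | $B$ |
| 6 | $q\bar q$ | $(x_1p+k')^2$ | $(0,\,-x)$ | $\bar w\,c_0A_-$ | $B$ |

Rows 2 and 3 have opposite $x_g$ and cancel. They are two cuts of one diagram through an unobserved line, so the cancellation also checks the relative sign of the two configurations. The other rows give

$$
Z_{\rm HP+SFP}=\frac{c_0\,\delta(r^2)}{-\hat t}\left[\frac{N^2-\bar w}{w\xi\bar\xi}\,E_F^a(x_B,x)\,\frac{Q^2}{\kappa}Y_2+\mathcal E^a\,V\right], \tag{20}
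$$

where, after use of (3),

$$
\mathcal E^a=E_F^a(x_B,x_B-x)+\bar w\left[E_F^{\bar a}(x,0)-E_F^{\bar a}(x_B,x_B-x)\right]. \tag{21}
$$

### 2.5 Result

Inserting (18) and (20) into (15) and (13), we obtain

$$
\boxed{
\begin{aligned}
\frac{d\Delta\sigma^{\chi\text{-}o}}{dQ^2\,dy\,d^2q_T\,d\Omega}
={}&\frac{\alpha_{em}^2\alpha_sM_N}{8\pi N^2Q^2S}\sum_ae_a^2\int\frac{dx'}{x'}\,h^{\bar a}(x')\int\frac{dx}{x}\,\frac{\delta(\hat s+\hat t+\hat u-Q^2)}{-\hat t}\\
&\times\Big[\,q_T(1+\cos^2\theta)\sin(\phi_q-\phi_S)\,F_0^a+Q\sin2\theta\,\sin(\phi-\phi_S)\,F_1^a\\
&\qquad+\frac{Q^2}{q_T}\sin^2\theta\,\sin(2\phi-\phi_q-\phi_S)\,F_2^a\Big]
\end{aligned}} \tag{22}
$$

with

$$
\begin{aligned}
F_0^a&=xE'+\frac{\xi}{\bar\xi}\,\big(E+\mathcal E^a\big),\\
F_1^a&=E-xE'+\mathcal E^a,\\
F_2^a&=xE'-E-\frac{E}{\bar\xi}+\frac{N^2-\bar w}{w\xi\bar\xi}\,E_F^a(x_B,x)+\frac{\bar\xi}{\xi}\,\mathcal E^a .
\end{aligned} \tag{23}
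$$

No expansion in $q_T/Q$ has been made.

## 3 Real photons, jets and hadrons

### 3.1 Direct photons

Integration over the lepton angles leaves only $F_0^a$. Removing the conversion factor $\alpha_{em}/(3\pi Q^2)$ and letting $Q\to0$, so that $\xi\to0$, gives

$$
\boxed{
E_\gamma\frac{d^3\Delta\sigma^{\chi\text{-}o}}{d^3\vec q}
=\frac{\alpha_{em}\alpha_s\pi M_N}{S}\,\epsilon^{pnqS_\perp}\sum_ae_a^2\int\frac{dx'}{x'}\int\frac{dx}{x}\,\delta(\hat s+\hat t+\hat u)\,
h^{\bar a}(x')\,\frac{-2}{N^2\hat t}\;x\frac{dE_F^a(x,x)}{dx}} \tag{24}
$$

Here $\epsilon^{pnqS_\perp}=q_T\sin(\phi_q-\phi_S)$ for $\epsilon_{0123}=+1$.

In place of $-2xE'/(N^2\hat t)$, Eqs. (17)–(19) of [10] contain

$$
\frac{2(E-xE')}{N^2\hat t}+\frac{\hat t-\hat u}{N^2\hat t\hat u}\,E
=\frac{-2}{N^2\hat t}\left(xE'-\frac{E}{2w}\right). \tag{25}
$$

The derivative terms agree in sign and normalization, but the non-derivative terms do not.

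To settle this, Appendix C evaluates the master formula of [10] itself with covariant traces. It has three contributions, and two of them reproduce (25) exactly. The third is the derivative of a term proportional to $k'\cdot S_\perp$. That term vanishes in collinear kinematics, but its derivative does not. Including it gives (24). In the notation of [10], the hard factor $\hat\sigma_2^{\rm SGP}$ should read $-2/(N^2\hat t)$.

The difference is largest for backward photons, where $w=-\hat u/\hat s$ can be small and (25) has a spurious $1/w$ enhancement. In the forward region Ref. [10] found the chiral-odd term to be about four orders of magnitude below the total asymmetry. There $w$ is not small, so we do not expect that conclusion to change, although we have not repeated the numerical study. The chiral-even formulas are unaffected.

### 3.2 Absence of hard and soft-fermion poles

Now consider any massless $2\to2$ process with the final helicities summed. In the five-leg amplitude, a propagator that combines a collinear parton with a massless leg $j\in\{b,c,d\}$ goes on shell only when the collinear parton has zero momentum. So there are no HPs.

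At an SFP the residue is a three-point vertex times an on-shell four-point tree amplitude. In that amplitude the leg $j$ has been changed from a fermion to a vector boson, or the reverse. We compare its helicity signs with those of the four-point amplitude across the cut.

1. The soft vertex $\bar u(k_j)\slashed\varepsilon(k_j)u(p)$ is either zero or proportional to one spinor product of $p$ and $k_j$. It changes the helicity of leg $j$ by one half, and so preserves its sign.
2. By (8), the correlator pairs a quark and a gluon of helicities $(+\frac12,-1)$ with a quark of helicity $-\frac12$. Alternatively, it pairs a quark and an antiquark $(+\frac12,+\frac12)$ with a gluon $+1$. The reflected assignments also occur. In every case, removing a soft fermion leaves a hard parton with the same sign as the parton across the cut.
3. The final partons have the same helicities on both sides. The transversity parton has opposite helicities.

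The two four-point amplitudes thus differ in the sign of exactly one leg. A massless four-point tree amplitude vanishes unless two signs are positive and two are negative, with all momenta outgoing [20]. One of the two amplitudes is therefore zero.

Every SFP residue thus vanishes separately, in every channel. This explains the cancellation found in [10]. With the helicity flip moved to the fragmenting quark, it also explains the one found in [12].

### 3.3 All partonic channels

Let $q$ now denote the momentum $P_h/z$ of the observed parton. Every LO double-spin cross section has the form [21]

$$
\delta\hat\sigma(w)\,{\rm Re}\left[e^{-i\phi_S-i\phi_s}\,\kappa/\bar\kappa\right],
$$

and Appendix D derives the coefficients in our conventions. The derivative (16) is taken at fixed $w$, so it acts only on $(\kappa/\bar\kappa)\,\delta(r^2)$. This is the $Y_0$ term of (18) at $\xi=0$, in which the non-derivative pieces cancel.

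Together with Sec. 3.2, this gives the complete LO result

$$
\begin{aligned}
E_h\frac{d^3\Delta\sigma^{\chi\text{-}o}}{d^3\vec P_h}
={}&\frac{\alpha_s^2\pi M_N}{S}\,\epsilon^{pnP_hS_\perp}\sum_{a,b,c}\int\frac{dz}{z^3}\,D^c(z)\int\frac{dx'}{x'}\,h^b(x')\\
&\times\int\frac{dx}{x}\,\delta(\hat s+\hat t+\hat u)\;x\frac{dE_F^a(x,x)}{dx}\,\frac{\hat\sigma_{ab\to c}}{\hat t},
\end{aligned} \tag{26}
$$

$$
\hat\sigma_{ab\to c}=-\frac{1}{C_F}\sum\delta\hat\sigma\left(\tau_b+\frac{\tau_c}{w}\right). \tag{27}
$$

The last sum runs over the products of color structures. With $w=-\hat u/\hat s$, the table in Appendix D gives

$$
\begin{aligned}
\hat\sigma_{qq\to q}&=\frac{1}{N^3}\left(N^2+1+\frac1w\right),&
\hat\sigma_{q\bar q\to g}&=\frac{1+2N^2w\bar w}{N^3}+\frac{1-N^2\bar w^2}{Nw},\\
\hat\sigma_{q\bar q\to q'}&=-\frac{\bar w\,(N^2-2+w)}{N^2},&
\hat\sigma_{q\bar q\to q}&=\hat\sigma_{q\bar q\to q'}+\frac{\bar w^2}{N^3w},\\
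\hat\sigma_{q\bar q\to\bar q'}&=-\frac{\bar w\,(2+w)}{N^2},&
\hat\sigma_{q\bar q\to\bar q}&=\hat\sigma_{q\bar q\to\bar q'}-\frac{N^2+1+w}{N^3}.
\end{aligned} \tag{28}
$$

Here $q'$ is a flavor different from $q$. Charge-conjugate channels have the same factors, and all other channels vanish by chirality.

For $N=3$ the left column reproduces Eq. (17) of [11]. The gluon channel and the two interference terms on the right do not appear there. For $w\to0$ the gluon factor is 72 times larger in magnitude than the $qq$ factor.

Setting $D^c=\delta(1-z)$ gives the jet cross section. Using the parton-to-photon fragmentation function gives the chiral-odd term for fragmentation photons, which were set aside in [10].

## 4 Consequences for dilepton production

### 4.1 Small transverse momentum

For $q_T\ll Q$ the $F_2^a$ term dominates (22), and it must match transverse-momentum-dependent factorization. Let $x_A=q^-/S$, so that $w=x_A/x'$, and let $L=\ln(Q^2/q_T^2)$. The standard expansion of the phase space gives

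$$
\frac{Q^2\delta(r^2)}{-\hat t}\to\frac{w^2\xi\bar\xi}{q_T^2}\left[\frac{\delta(\bar w)}{\bar\xi_+}+\frac{\delta(\bar\xi)}{\bar w_+}+L\,\delta(\bar w)\delta(\bar\xi)\right]. \tag{29}
$$

By (23), the product $w^2\xi\bar\xi F_2^a$ equals $(N^2-1)wE$ at $\xi=1$. At $w=1$ it equals

$$
\xi\bar\xi(xE'-E)-\xi E+N^2E_F^a(x_B,x)+\bar\xi^{\,2}E_F^a(x_B,x_B-x).
$$

Using $\int d\xi\,(xE'-E)=-E_F^a(x_B,x_B)$, we find

$$
\begin{aligned}
\frac{d\Delta\sigma^{\chi\text{-}o}}{dQ^2dy\,d^2q_Td\Omega}\to{}&
\frac{\alpha_{em}^2\alpha_sM_N}{8\pi NQ^2S\,q_T^3}\,\sin^2\theta\,\sin(2\phi-\phi_q-\phi_S)\\
&\times\sum_ae_a^2\Big\{\big[2C_F(L+1)-3C_F\big]h_0E_0+E_0\,P_h\!\otimes h+h_0\,P_E\!\otimes E_F\Big\}.
\end{aligned} \tag{30}
$$

Here $h_0=h^{\bar a}(x_A)$, $E_0=E_F^a(x_B,x_B)$, and

$$
\begin{aligned}
P_h\otimes h&=2C_F\int\frac{dw}{w}\,\frac{w\,h^{\bar a}(x')}{\bar w_+}+\frac32C_Fh_0,\\
P_E\otimes E_F&=\int\frac{d\xi}{\xi}\left[\frac{NE_F^a(x_B,x)-\xi E/N}{\bar\xi_+}+\frac{\bar\xi}{N}E_F^a(x_B,x_B-x)\right]+\left(\frac32C_F-N\right)E_0 .
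\end{aligned} \tag{31}
$$

These are the one-loop evolution kernels of transversity and of $E_F(x,x)$. The plus-distribution term in $P_E$ is Eq. (31) of [14]. For the $-N$ term and the quark-antiquark term see [22].

The resummation formula [23] predicts an $O(\alpha_s)$ tail proportional to the $\kappa$-derivative of

$$
\frac{1}{q_T^2}\Big\{(2C_FL-3C_F)h_0E_0+E_0\,P_h\otimes h+h_0\,P_E\otimes E_F\Big\}.
$$

The derivative turns $L$ into $L+1$, in agreement with (30). This check involves the non-derivative SGP term and both HPs that survive the limit.

### 4.2 Observables free of the chiral-odd term

With one transversely polarized hadron, the dilepton distribution has six spin-dependent structure functions [24]. Equation (22) contains only three angular structures. It is orthogonal to each of the weights

$$
(2-5\cos^2\theta)\sin(\phi_q-\phi_S),\qquad
\sin2\theta\,\sin(2\phi_q-\phi-\phi_S),\qquad
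\sin^2\theta\,\sin(3\phi_q-2\phi-\phi_S). \tag{32}
$$

For the first weight this follows from $\int_{-1}^1dc\,(1+c^2)(2-5c^2)=0$. For the other two it follows from the azimuthal integrations.

At LO these three moments therefore depend only on twist-3 functions of the polarized proton, for any $q_T/Q$. In [10] the chiral-odd background was estimated to be small from parametrizations of $h$ and $h_1^\perp$. For the moments (32) it is zero whatever those functions are. Chiral-even HP, SFP and three-gluon terms are not removed by these weights.

### 4.3 Soft-fermion poles from the photon polarization

The argument of Sec. 3.2 requires equal photon helicities on the two sides of the cut. It does not apply to linear polarization, where they are opposite.

Let $Q\to0$ at fixed $q_T$, assuming that $E_F$ is continuous. Then $F_0^a\to xE'$ and $QF_1^a\to0$. Since $Q^2/\xi=w\hat s$, the last structure has a finite limit:

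$$
Q^2F_2^a\;\to\;\hat s\left[(N^2-1+w^2)\,E_F^a(x,0)+(1-\bar w^2)\,E_F^{\bar a}(x,0)\right]. \tag{33}
$$

For directly produced low-mass pairs, the chiral-odd part of the $\sin(2\phi-\phi_q-\phi_S)$ modulation is thus a pure SFP effect.

This term also escapes the color suppression of (24). In (22), the coefficient of $E_F^a(x,0)$ exceeds that of $xE'$ by the factor

$$
\frac{N^2-1+w^2}{w\bar w}>4(N^2-1)=32,
$$

apart from the angular functions. Its actual size depends on $E_F(x,0)$ and on the transversity of the annihilating parton. Chiral-even terms may contribute to the same modulation and are not computed here.

## 5 Summary and conclusion

We have derived the LO chiral-odd contribution of the unpolarized proton to the TSSA for a photon of any virtuality, with all poles and all lepton angles, Eqs. (22) and (23). Its real-photon limit (24) contains only $dE_F(x,x)/dx$ and corrects the formula of [10]. A helicity calculation and a covariant one agree on this.

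The same form holds for jets, hadrons and fragmentation photons, with the hard factors (28). The non-derivative terms cancel because all channels share the azimuthal factor $\kappa/\bar\kappa$. The SFPs vanish because of the helicity structure of four-point tree amplitudes.

For dileptons, three angular moments are free of the chiral-odd term. Another modulation is sensitive to $E_F(x,0)$, which does not enter the real-photon, jet or hadron rates. All of these statements hold at leading order, and higher orders need not preserve them.

## Appendix A: Helicity amplitudes and residues

**Rules.** In a frame with $p^0=1/2$ we use $\gamma_5={\rm diag}(-1,1)$ and

$$
\slashed v=\begin{pmatrix}0&\check v\\ \hat v&0\end{pmatrix},\qquad
\hat v=\begin{pmatrix}v^+&v^1-iv^2\\ v^1+iv^2&v^-\end{pmatrix},\qquad \check v={\rm adj}\,\hat v\equiv v_\mu\sigma^\mu .
$$

The right-handed spinors are $u=(1,0)^T$ for the direction $p$, and $\chi_v=(\zeta_v^*,1)^T$ otherwise, where $\zeta_v=(v^1+iv^2)/v^-$. Thus $\zeta_{k'}=0$, $\zeta_q=\kappa/(w\omega)$ and $\zeta_r=-\kappa/(\bar w\omega)$. We write $\chi_0=\chi_{k'}$, which is $v_R$ in (8). The propagator is

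$$
\frac{\hat v}{v^2}=\frac{v^-}{v^2}\,\chi_v\chi_v^\dagger+\frac{uu^\dagger}{v^-}. \tag{A1}
$$

The transverse polarization vectors have transverse parts $e_\pm$ and are orthogonal to $p$ and to the boson momentum. The longitudinal photon vector is $e_0=2Qp/q^--q/Q$, and its second term drops out by current conservation. The non-zero vertices are

$$
\begin{gathered}
\chi_i^\dagger\check e_+\chi_j=\sqrt2(\zeta-\zeta_j)^*,\qquad
\chi_i^\dagger\check e_-\chi_j=\sqrt2(\zeta-\zeta_i),\qquad
\chi_i^\dagger\check e_0\chi_j=\frac{2Q}{q^-},\\
\chi_i^\dagger\check e_+u=u^\dagger\check e_-\chi_j=-\sqrt2 .
\end{gathered} \tag{A2}
$$

Here $\zeta$ belongs to the boson. For the gluon from the unpolarized proton we set $\zeta=0$.

Left-handed spinors are defined by $\psi_L=-i\sigma_2\psi_R^*$. A left-handed chain is then the complex conjugate of the right-handed chain with conjugated polarization vectors. In particular, the left-handed current between spinors $(1,2)$ equals the right-handed current between $(2,1)$. Equation (8) follows by matrix multiplication. We also need

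$$
(\psi_1^\dagger\sigma^\mu\psi_2)(\psi_3^\dagger\sigma_\mu\psi_4)=2\det(\psi_2,\psi_4)\det(\psi_1,\psi_3)^*,\qquad
\chi_v^\dagger\sigma^\mu u=\sqrt2\,e_-^\mu(v). \tag{A3}
$$

**Born amplitudes.** Define the triple

$$
R_\lambda=\chi_0^\dagger\check e_\lambda\chi_r=\frac{1}{w\omega}\left(\frac{\sqrt2\bar\kappa}{\bar w},\,2Q,\,\sqrt2\kappa\right).
$$

The two diagrams for $q\bar q\to\gamma^*g$ give

$$
A_\sigma=\sqrt2\,\frac{w\omega}{\hat u}\,(\chi_0^\dagger\check e_\sigma\chi_q)\,U-\frac{\sqrt2}{x}\,\delta_{\sigma+}R .
$$

The gluon vertex in this expression is $-\sqrt2\bar\kappa/(w\bar w\omega)$ for $\sigma=+$ and $-\sqrt2\kappa/(\bar w\omega)$ for $\sigma=-$. The two diagrams for $g\bar q\to\gamma^*\bar q$ give

$$
B=-\frac2\omega\,(0,0,1)+\frac{\sqrt2\,\bar\kappa}{\bar w\hat s}\,R .
$$

With (6) these reduce to (11).

**The quark pole.** Suppose the incoming quark emits a boson of momentum $v=q$ or $r$, and the next propagator goes on shell. Equations (A1) and (A2) give

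$$
\frac{x_1\hat p-\hat v}{(x_1p-v)^2+i\epsilon}\,\check e_\lambda u\;\to\;-i\pi\sqrt2\;\delta\!\left(x_1-\frac{v^2}{v^-}\right)\delta_{\lambda+}\,\chi_v . \tag{A4}
$$

**Row 1.** After (A4) with $v=q$, what remains is the on-shell Compton amplitude $g\bar q\to g\bar q$ between $\chi_0^\dagger$ and $\chi_q$. Its two abelian diagrams have denominators $s'=\bar\xi\hat s$ and $\hat u=-ws'$. They are

$$
D_1=-\frac{2}{\omega}\,\delta_{\sigma-},\qquad
D_2=\frac{\sqrt2\,\bar\kappa}{\hat u}\,\chi_0^\dagger\check e_\sigma\chi_q=\frac2\omega\,\delta_{\sigma-}+\frac{2\bar\kappa}{w\omega\kappa}\,\delta_{\sigma+}.
$$

If their color factors are $C_1$ and $C_2$, the full amplitude including the three-gluon diagram is [25]

$$
(D_1+D_2)\,\frac{\hat u\,C_1+s'C_2}{\hat u+s'}. \tag{A5}
$$

The color traces, divided by $NC_F$, give $C_1\to c_0$ and $C_2\to C_F$. The color weight is then $(C_F-wc_0)/\bar w=(N^2-\bar w)/(2N\bar w)$. Only $\sigma=+$ survives, so the partner amplitude is $A_-$.

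**Row 2.** Equation (A4) with $v=r$ selects $\sigma=+$ and leaves the amplitude $B$. The color factor is ${\rm Tr}(T^AT^BT^AT^B)/(NC_F)=c_0$.

**Rows 3–6.** The color factor is again $c_0$. A right-handed current $J_1$ (the quark line) and a left-handed current $J_2$ (the antiquark line) are joined by a gluon propagator $-g_{\mu\nu}/k_g^2$. The momentum along the arrow of the cut fermion line is $-r$, so its numerator supplies $-r^-=-\bar w\omega$. Each diagram therefore equals $\bar w\omega\,J_1\cdot J_2/k_g^2$.

* *Row 3.* Here $k_g^2=x_2\bar w\omega$, and $J_2=\sqrt2\,e_-(r)$ by (A3). The quark line becomes $A_-$, so $\beta=c_0A_-$.
* *Row 4.* After (A4), Eq. (A3) gives $J_1\cdot J_2=2\zeta_r$, while $k_g^2=-\bar w\bar\xi\hat s$. Hence $\beta=2c_0\kappa\,U/(\bar w\bar\xi\hat s)=c_0A_-$.
* *Row 5.* The on-shell momentum $x_2p+q$ has a positive minus component, so the analogue of (A4) has the opposite sign. Here $J_1\cdot J_2=-2\zeta_r$ and $k_g^2=\bar\xi\hat s$. Hence $\beta=-2c_0\kappa\,U/(\bar\xi\hat s)=-\bar wc_0A_-$.
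* *Row 6.* Here $k_g^2=x_1\omega$ and $J_1=\sqrt2\,e_-(k')$. In the reflected antiquark line, the diagram with the gluon next to $u^\dagger$ vanishes because $u^\dagger\check e_+=0$. The other equals $2w\omega\zeta_r^*/\hat u=2w/\kappa$, for the photon vector $e_-$ only. Reflecting back gives $A_-$, so $\beta=\bar wc_0A_-$.

## Appendix B: Derivation of the master formula in Eq. (16)

Attach a gluon polarized along $p$, with momentum $\ell=k_2-k_1$, to an external leg $j$. The vertex is diagonal in the basis of Appendix A. For quarks this follows from $\chi_i^\dagger\check p\,\chi_j=1$.

For a gluon of momentum $v$, contract the three-gluon vertex with $p$ and $e_\sigma(v)$. The result is

$$
v^-\left[e_\sigma\mp\frac{2\,\ell\cdot e_\sigma}{v^-}\,p\right]=v^-e_\sigma(v\pm\ell).
$$

The adjacent propagator gives $1/(\pm x_g+i\epsilon)$, up to $O(\ell_T^2)$. Its pole part is $-i\pi\delta(x_g)\,\mathbf T_j^A\,n\cdot\mathcal A^A$ for both incoming and outgoing legs. Leg $j$ is thereby replaced by an on-shell leg with the same minus momentum and polarization label, and with shifted transverse momentum. The mirror diagram has the same color factor and the opposite sign.

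Let $H(k,k',q)$ denote the Born chain. For an attachment to $b$, the diagram with the gluon left of the cut is proportional to

$$
G_b(k')=H(k_1,k'+\ell,q)\,\bar H(k_2,k',q)\,\delta\big((k_2+k'-q)^2\big).
$$

Its mirror is $-G_b(k'-\ell)$. For an attachment to $c$ the corresponding expression is

$$
G_c(q)=H(k_1,k',q-\ell)\,\bar H(k_2,k',q)\,\delta\big((k_2+k'-q)^2\big),
$$

and its mirror is $-G_c(q+\ell)$. For an attachment to $d$ the two cuts contain the same amplitudes and $\delta$-functions, and they cancel.

The sum is already linear in $\ell_T$, so we may set $k_1=k_2=xp$ in its coefficient. The SGP term is then obtained by acting on the on-shell product $H\bar H\,\delta(r^2)$ with

$$
-\frac{i\pi}{C_F}\,\langle\mathcal F^j\rangle\left(\tau_b\frac{\partial}{\partial k'^j}-\tau_c\frac{\partial}{\partial q^j}\right). \tag{B1}
$$

Now consider the Lorentz transformation $\vec v_T\to\vec v_T+v^-\vec b$ at fixed $v^-$. It leaves $p$, $u$ and the angles (7) unchanged. It shifts every $\zeta$ by the same constant, and maps each $\chi$ and $e_\lambda$ to that of the transformed momentum.

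The on-shell product therefore depends on the transverse momenta only through $\vec q_T-w\vec k'_T$. Hence $\partial/\partial k'^j=-w\,\partial/\partial q^j$. Using (4), (8) and $\sqrt2\,e_+^j\,\partial/\partial q^j=2\partial_\kappa$, the coefficient of $u_R\bar u_L$ in (B1) is

$$
f=-\frac{i\pi M_N}{2}\,E\,\frac{w\tau_b+\tau_c}{C_F}\,\partial_\kappa .
$$

Comparison with the twist-2 value $f=\frac12h^ae^{-i\phi_s}$ gives (16).

## Appendix C: Covariant calculation for real photons

In this appendix $\mathsf S$ and $\mathsf s$ are the spin vectors attached to $k'$ and $k$. The master formula of [10], Eqs. (14) and (15) there, applies two operations to the Born trace times $\delta(r^2)$:

* it differentiates with respect to $k'^\alpha$ at fixed $\mathsf S$;
* it subtracts the same expression with $\mathsf S\to2\mathsf S_\alpha k/\hat s$.

The index $\alpha$ is then contracted through $\mathsf s^\lambda\to\epsilon^{\lambda\alpha np}$. Both operations need the trace for $k'\cdot\mathsf S\neq0$.

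Let $v_1=k-q$, $v_2=k-r$ and $\Gamma^{\mu\nu}=\gamma^\nu\slashed v_1\gamma^\mu/\hat u+\gamma^\mu\slashed v_2\gamma^\nu/\hat t$. Since $\mathsf s\cdot k=0$, the squares of the two diagrams vanish. The identity

$$
\gamma^\mu\slashed a\slashed b\slashed c\slashed d\gamma_\mu=2(\slashed d\slashed a\slashed b\slashed c+\slashed c\slashed b\slashed a\slashed d)
$$

reduces the interference terms to

$$
\Gamma^{\mu\nu}\slashed{\mathsf s}\slashed k\,\bar\Gamma_{\mu\nu}=\frac{4}{\hat t\hat u}\left(\slashed q\slashed{\mathsf s}\slashed k\slashed r+\slashed r\slashed{\mathsf s}\slashed k\slashed q\right).
$$

With $r=k+k'-q$ one finds ${\rm Tr}[\gamma_5\slashed{\mathsf S}\slashed k'\,\Gamma^{\mu\nu}\gamma_5\slashed{\mathsf s}\slashed k\,\bar\Gamma_{\mu\nu}]=32\,\mathcal B$, where

$$
\begin{aligned}
\hat t\hat u\,\mathcal B={}&\hat s\,(q\cdot\mathsf s)(q\cdot\mathsf S)+\tfrac12\hat t\hat u\,(\mathsf s\cdot\mathsf S)
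+\hat t\,(q\cdot\mathsf s)(k\cdot\mathsf S)+\hat u\,(q\cdot\mathsf S)(k'\cdot\mathsf s)\\
&-\tfrac12(k'\cdot\mathsf S)\big[\hat s\,(q\cdot\mathsf s)+\hat u\,(k'\cdot\mathsf s)\big].
\end{aligned} \tag{C1}
$$

Write $\varrho=\epsilon^{q\mathsf Snp}$. The antisymmetric contraction acts as

$$
(q\cdot\mathsf s)\mathsf S_\alpha\to\varrho,\qquad (\mathsf s\cdot\mathsf S)q_\alpha\to-\varrho,\qquad (q\cdot\mathsf s)q_\alpha\to0,\qquad \mathsf s_\alpha\to0 .
$$

There are three contributions. In units of $\varrho\,\delta(r^2)$ they are:

1. The dependence on $\hat t$, with $\partial\hat t/\partial k'^\alpha=-2q_\alpha$, acts only on the $\delta$-function. By (17) it gives $(xE'-E)/\hat t$.
2. The subtraction term gives $E\,(\hat u+\hat s/2)/(\hat t\hat u)=E\,(\hat u-\hat t)/(2\hat t\hat u)$.
3. The derivative of $k'\cdot\mathsf S$ in the last line of (C1) gives $-E\,\hat s/(2\hat t\hat u)=E\,(\hat u+\hat t)/(2\hat t\hat u)$.

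Multiplied by the common factor $-2/N^2$, items 1 and 2 are precisely the two terms on the left of (25). The sum of all three items is $xE'/\hat t$, which gives (24).

## Appendix D: Double-spin cross sections and color weights

For $q\bar q\to\gamma g$, Eq. (14) integrated over the lepton angles gives $\delta\hat\sigma=4$ before color.

For $q\bar q\to q'\bar q'$, Eq. (A3) gives the amplitudes $2\kappa\sqrt{\bar w/w}/\hat s$ and $-2\kappa\sqrt{w/\bar w}/\hat s$ for a right- and a left-handed final current, where $w$ refers to the outgoing quark. Multiplying their product by $-\hat s$ gives $4w\bar w\,\kappa/\bar\kappa$. For equal flavors, the exchange diagram equals the first amplitude times $\hat s/\hat u=-1/w$, by the Fierz identity. It adds an interference term $-4\bar w$.

For $qq\to qq$ only the interference of the two exchange diagrams contributes. It is

$$
-\frac{1}{2\hat t\hat u}{\rm Tr}\big[\slashed q\gamma^\mu\gamma_5\slashed{\mathsf s}\slashed k\gamma^\nu\slashed r\gamma_\mu\gamma_5\slashed{\mathsf S}\slashed k'\gamma_\nu\big]
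=-\frac{2}{\hat t\hat u}{\rm Tr}\big[\slashed{\mathsf S}\slashed k'\slashed q\slashed{\mathsf s}\slashed k\slashed q\big]
=-4\cos(2\phi_q-\phi_s-\phi_S).
$$

The averaged color factors are $C_F/N$ for $\gamma g$, $C_F/(2N)$ for the squared annihilation diagram, and $-C_F/(2N^2)$ for the two interference terms.

The weights $\tau_j$ follow from three facts:

* Color conservation gives $\tau_c+\tau_d=C_F+\tau_b$.
* On an annihilation diagram $\tau_b=N/2-C_F=1/(2N)$.
* If line $a$ becomes the outgoing quark $j$ by one-gluon exchange, then $\tau_j=C_F-N/2=-1/(2N)$.

The squared annihilation diagram also needs $\sum|{\rm Tr}\,T^AT^BT^C|^2=(N^2-1)(N^2-2)/(8N)$. In the table, $w_q$ and $w_{\bar q}$ are the minus-momentum fractions of the outgoing quark and antiquark.

| term | $\delta\hat\sigma/C_F$ | $2N\tau_b$ | $2N\tau_q$ | $2N\tau_{\bar q}$ |
|---|---|---|---|---|
| $q\bar q\to\gamma g$ | $4/N$ | $1$ | – | – |
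| annihilation squared | $2w_qw_{\bar q}/N$ | $1$ | $N^2-2$ | $2$ |
| annihilation × exchange | $2w_{\bar q}/N^2$ | $1$ | $-1$ | $N^2+1$ |
| $qq\to qq$ | $2/N^2$ | $-(N^2+1)$ | $-1$ | – |

For $q\bar q\to gg$, the factorization (A5) gives the $\gamma g$ amplitude times the color tensor $G=\bar wG_1+wG_2$. Here $G_1=T^DT^C$ has the observed gluon $C$ next to parton $a$, and $G_2=T^CT^D$.

The scalar products are $\langle G_i|G_i\rangle=NC_F^2$ and $\langle G_1|G_2\rangle=-C_F/2$. The identity $T^AGT^A=\frac12({\rm Tr}\,G-G/N)$ then gives

$$
\langle G|\tau_b|G\rangle=-{\rm Tr}\big(T^AGT^AG^\dagger\big)=-\frac{C_F}{4N}\left(1+2N^2w\bar w\right).
$$

Next, $\tau_cG_1=\frac N2G_1$ and $\tau_dG_2=\frac N2G_2$. Color conservation then gives $\langle G_2|\tau_c|G_2\rangle=-NC_F/4$. Therefore

$$
\langle G|\tau_c|G\rangle=\frac{N^2C_F^2}{2}\bar w^2-\frac{NC_F}{2}w\bar w-\frac{NC_F}{4}w^2=\frac{NC_F}{4}\left(N^2\bar w^2-1\right).
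$$

Finally, $\hat\sigma_{q\bar q\to g}=-\frac{4}{N^2C_F}\langle G|\tau_b+\tau_c/w|G\rangle$, which is the entry in (28).
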